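\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\homm}{Hom}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\act}{\mathrm{act}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\barA}{\bar{\mathcal{A}}}
\newcommand{\barB}{\bar{\mathcal{B}}}
\newcommand{\barhom}{\mathrm{H}\overline{\mathrm{om}}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{defn*}{Definition}
\newtheorem{exmpl}[defn]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{prps}[defn]{Proposition}
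\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\title[Segal's conjecture for non-split $\PP^n$-functors]
{Twisted tensor algebras and \\ Segal's conjecture for non-split $\PP^n$-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a $\PP^n$-functor $F\colon D(\A)\to D(\B)$, split or not, we factor it through a spherical functor $D(\T)\to D(\B)$ whose twist is the $\PP$-twist of $F$. The DG-category $\T$ is a twisted tensor algebra over $\A$, and it depends only on the first extension in the adjunction monad of $F$. This proves the non-split version of a conjecture of Segal, which was previously known for split $\PP^n$-functors. The construction uses the bar category of modules and homotopy adjunction. It also gives a necessary and sufficient criterion for sphericality, and a converse which produces the data of a $\PP^n$-functor from a spherical functor.
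\end{abstract}

\maketitle

\section{Introduction}

Spherical twists entered algebraic geometry in the work of Seidel and Thomas \cite{ST01} as mirror images of Dehn twists. Huybrechts and Thomas \cite{HT06} then found their analogues for Lagrangian projective spaces, the $\PP$-twists. Both constructions have since been extended from objects to functors. Let $F\colon D(\A)\to D(\B)$ be an enhanced functor with left and right adjoints $L$ and $R$. It is \emph{spherical} if the cones of the adjunction unit $\id\to RF$ and counit $FR\to\id$ are autoequivalences \cite{AL17}. It is a \emph{split $\PP^n$-functor}, in the sense of Addington \cite{Add16} and Cautis \cite{Cau12}, if
$$RF\simeq \id\oplus H\oplus\dots\oplus H^n$$
for an autoequivalence $H$ and certain further conditions hold. In many geometric situations $RF$ is built from the same pieces by non-trivial extensions. Anno and Logvinenko \cite{AL19} extended the theory to this case, which includes cyclic covers and the family $\PP$-twists arising from Mukai flops. To every $\PP^n$-functor they attach an autoequivalence $P_F$ of $D(\B)$, its \emph{$\PP$-twist}. It is the convolution of a three-term complex
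\begin{equation}\label{eqn-P-twist}
FHR\xrightarrow{\ \psi\ }FR\xrightarrow{\ \tr\ }\id .
\end{equation}

Spherical functors have a rich structure theory, which relates them to semiorthogonal decompositions \cite{HLS16} and to perverse schobers \cite{KS14}. One would like to apply it to $\PP^n$-functors. Segal \cite{Seg18} proved that every autoequivalence is a spherical twist. However, the source of the resulting spherical functor is built from the target category and the autoequivalence itself, so it bears no relation to $F$. For the twist by a $\PP^n$-object Segal found a much smaller source, the derived category of the graded algebra $k[h]$ with $\deg h=2$. He conjectured that $\PP^n$-functors behave in the same way: $F$ should induce a spherical functor on the modules over the free algebra $\bigoplus_{i\geq0}H^i$, and its twist should be $P_F$.

Anno and Logvinenko proved this for split $\PP^n$-functors \cite{AL19}. To let the free algebra act on $F$ one needs a suitable map $H\to RF$. In the non-split case there may be none, cf.~Example \ref{exmpl-frobenius}. To our knowledge, that case has remained open.

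In this paper we settle it with the tools of \cite{AL21}. In the bar category of modules the monad $RF$ is represented by a genuine DG-algebra over $\A$, and the diagonal bimodule need not be resolved. The first extension $\id\to Q\to H$ in $RF$ then becomes a bimodule map $\sigma\colon H\to\A$ of degree one, together with a null-homotopy of its composite with the adjunction unit. Such data is the same as a representation of the following algebra, which appears in \cite[\S2.11]{AL21} in the description of the bar complex.

\begin{defn*}[Definition \ref{defn-T}]
The \emph{twisted tensor algebra} of $\sigma$ is the DG-category
$$\T=\A\oplus H\oplus (H\otimes_\A H)\oplus\cdots$$
whose differential is the derivation which equals $d_\A$ on $\A$ and $d_H+\sigma$ on $H$. We write $j\colon D(\A)\to D(\T)$ for the extension of scalars.
\end{defn*}

Our main result is the following.

\begin{theorem}[cf.~Theorem \ref{theorem-segal}]\label{theorem-intro-segal}
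Let $F\colon D(\A)\to D(\B)$ be a $\PP^n$-functor, split or not. Then $F\simeq Gj$ for a spherical functor $G\colon D(\T)\to D(\B)$. The twist of $G$ is the $\PP$-twist $P_F$, and its cotwist $C$ satisfies $GCj\simeq FH^{n+1}$. If $\A$ is smooth, then so is $\T$.
\end{theorem}

The functor $G$ exists whenever $RF$ is a repeated extension of the required shape, and we determine when it is spherical. A $\PP^n$-functor is subject to three axioms: the \emph{adjoints}, the \emph{monad} and the \emph{highest degree term} conditions. The key step of the paper shows that, given the first of these, the second is equivalent to one of the standard conditions on a spherical functor for $G$. This leads to a criterion in which the third axiom does not appear.

\begin{theorem}[cf.~Theorem \ref{theorem-criterion}]\label{theorem-intro-criterion}
Suppose that the canonical map $R\to H^nL$ is an isomorphism. The following are equivalent:
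\begin{enumerate}
\item $G$ is spherical.
\item The monad condition and its left-right mirror image both hold.
\item The monad condition holds and the twist of $G$ has zero kernel.
\end{enumerate}
\end{theorem}

For example, the highest degree term condition is not needed when the target is a connected smooth projective variety with trivial canonical bundle, cf.~Corollary \ref{cor-indecomposable}. Finally, one can go in the opposite direction. Let $\T_n\subset\T$ be the bimodule of tensors of length at most $n$.

\begin{theorem}[cf.~Theorem \ref{theorem-converse}]\label{theorem-intro-converse}
Let $G\colon D(\T)\to D(\B)$ be an enhanced functor such that $F=Gj$ has enhanced adjoints and $\T_n\to RF$ is an isomorphism. Then the cotwist $C$ of $G$ is an autoequivalence and $Cj\simeq jH^{n+1}$. The functor $G$ is spherical if and only if the canonical map $R\to H^nL$ is an isomorphism, and in that case $F$ satisfies the monad condition and its mirror.
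\end{theorem}

Theorem \ref{theorem-intro-segal} follows from Theorem \ref{theorem-intro-criterion} and the invertibility of $P_F$ proved in \cite{AL19}. Theorems \ref{theorem-intro-criterion} and \ref{theorem-intro-converse} do not use that result. The idea of enlarging the source by a free algebra is Segal's, and the bimodule resolution of a tensor algebra which we use is classical, see \cite{CQ95}. We do not decide whether the highest degree term condition can be dropped for an arbitrary target.

\subsection{The layout of the paper}
In \S\ref{section-preliminaries} we recall what we need on bar categories, spherical functors and $\PP^n$-functors. In \S\ref{section-lifting} we construct $G$ and compute its twist and its left adjoint. In \S\ref{section-sphericality} we prove the three theorems above, and in \S\ref{section-examples} we give examples.

\section{Preliminaries}\label{section-preliminaries}

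Throughout, $k$ is a field, DG-categories are small and $k$-linear, and $n\geq1$. We write $D(\A)$ for the derived category of right $\A$-modules, $D_c(\A)$ for its subcategory of compact objects, and $D(\A\text{-}\B)$ for the derived category of $\A$-$\B$-bimodules.

\subsection{Bar categories and enhanced functors}\label{section-bar}

An \emph{enhanced functor} $F\colon D(\A)\to D(\B)$ is an object $M\in D(\A\text{-}\B)$, which acts by the derived tensor product. We use functorial notation, so that $GF$ is the derived tensor product of the bimodule of $F$ with that of $G$, in this order. Maps and exact triangles of enhanced functors are those of the derived category of bimodules. A map is an isomorphism if and only if it is one on every object of $D(\A)$. We use the following results of Anno and Logvinenko.

\begin{enumerate}
\item \cite[\S3.2, \S3.6]{AL21} Let $\barB$ be the bar complex of $\B$. The \emph{bar category} of $\B$ has DG $\B$-modules as objects and the morphism complexes
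$$\barhom_\B(E,E')=\homm_\B(E\otimes_\B\barB,E').$$
It is a DG-enhancement of $D(\B)$. The assignment $E\mapsto\widetilde E=E\otimes_\B\barB$ is a DG-functor from it to the ordinary category of modules, and $\widetilde E$ is a semi-free resolution of $E$. The same holds for bimodules.
\item \cite[\S4.1, \S4.2]{AL21} The functor $F$ has an enhanced right adjoint $R$ if and only if $M$ is $\B$-perfect, and an enhanced left adjoint $L$ if and only if $M$ is $\A$-perfect. These adjoints are the $\B$-dual and the $\A$-dual of $M$. The units and counits
$$\act\colon\id\to RF,\qquad \tr\colon FR\to\id,\qquad \act'\colon\id\to FL,\qquad \tr'\colon LF\to\id$$
satisfy the triangle identities as maps of enhanced functors. The unit $\act$ is represented by the DG-functor $\A\to\barhom_\B(M,M)$ given by the action of $\A$ on $M$.
\end{enumerate}

Thus the usual calculus of mates is available. We write $X^L$ and $X^R$ for the adjoints of $X$, and $\theta^L\colon Y^L\to X^L$ for the left mate of $\theta\colon X\to Y$. The operation $(-)^L$ reverses both kinds of composition, takes exact triangles to exact triangles, and preserves and reflects isomorphisms. We have $\tr^L=\act'$ and $\act^L=\tr'$.

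\subsection{Spherical functors}

Let $G$ be an enhanced functor with enhanced left and right adjoints. Write $\eta\colon\id\to G^RG$ and $\eta'\colon\id\to GG^L$ for the units, and $\tr_G\colon GG^R\to\id$ for the counit. The \emph{twist} $P$, the \emph{dual twist} $P'$ and the \emph{cotwist} $C$ are defined by the exact triangles
$$GG^R\xrightarrow{\tr_G}\id\to P,\qquad P'\to\id\xrightarrow{\eta'}GG^L,\qquad C\to\id\xrightarrow{\eta}G^RG.$$
The second is the left mate of the first, so $P'$ is left adjoint to $P$. The functor $G$ is \emph{spherical} if $P$ and $C$ are autoequivalences. Consider the map
\begin{equation}\label{eqn-chi}
\chi=(G^R\eta',\ \eta G^L)\colon G^R\oplus G^L\longrightarrow G^RGG^L.
\end{equation}
It is an isomorphism if and only if the composite $G^R\to G^RGG^L\to CG^L[1]$ is one.

\begin{theorem}[{\cite[Theorem 5.1]{AL17}}]\label{theorem-two-of-three}
Any two of the following imply the third: $P$ is an autoequivalence; $C$ is an autoequivalence; $\chi$ is an isomorphism.
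\end{theorem}

\begin{lemma}\label{lemma-kernel}
If $\chi$ is an isomorphism, then $P'$ is fully faithful. If moreover $\Ker P=0$, then $G$ is spherical.
\end{lemma}
\begin{proof}
Let $c\colon GG^L\to P'[1]$ be the connecting map. As $\chi$ is invertible, so is $\theta=G^Rc\circ\eta G^L\colon G^L\to G^RP'[1]$. By a triangle identity, $\tr_GP'[1]\circ G\theta=c$. Hence $PP'[1]\simeq\cone(c)\simeq\id[1]$. The existence of any isomorphism $PP'\simeq\id$ forces the adjunction unit $\id\to PP'$ to be invertible \cite[Lemma A1.1.1]{Joh02}. So $P'$ is fully faithful, and the cone of the counit $P'P\to\id$ takes values in $\Ker P$. If this kernel is zero, then $P$ is an autoequivalence and Theorem \ref{theorem-two-of-three} applies.
\end{proof}

\subsection{$\PP^n$-functors}\label{section-Pn}

We follow \cite{AL19}, but separate the data from the axioms. Let $F\colon D(\A)\to D(\B)$ be an enhanced functor with enhanced adjoints $L$ and $R$.

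\begin{defn}
A \emph{$\PP^n$-datum} on $F$ consists of an enhanced autoequivalence $H$ of $D(\A)$, exact triangles
$$Q_{i-1}\to Q_i\to H^i\qquad (1\leq i\leq n,\quad Q_0=\id),$$
and an isomorphism $Q_n\simeq RF$ which identifies the composite $\id\to Q_n$ with $\act$. The datum is \emph{split} if all these triangles are.
\end{defn}

Put $Q=Q_1$ and let $q\colon Q\to RF$ be the resulting map. We have exact triangles
$$\id\xrightarrow{\iota}Q\xrightarrow{\pi}H\xrightarrow{\sigma}\id[1],\qquad
Q_{n-1}\xrightarrow{\lambda}RF\xrightarrow{\mu}H^n,\qquad
\id\xrightarrow{\act}RF\to J,$$
the last of which defines $J$. The map $F\act=Fq\circ F\iota$ is a split monomorphism. Hence so is $F\iota$, and $F\pi R$ is a split epimorphism. Both $FR\tr$ and $\tr FR$ are retractions of $F\act R$. There is therefore a unique map $\psi\colon FHR\to FR$ with
\begin{equation}\label{eqn-psi}
\psi\circ F\pi R=(FR\tr-\tr FR)\circ FqR .
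\end{equation}
Define $\alpha$ to be the composite
\begin{equation}\label{eqn-alpha}
\alpha\colon R\xrightarrow{R\act'}RFL\xrightarrow{\mu L}H^nL.
\end{equation}

\begin{defn}
The \emph{monad condition} asks for the first of the following composites to be an isomorphism, and the \emph{mirror monad condition} asks the same of the second:
\begin{align}
\label{eqn-monad}
&FHQ_{n-1}\xrightarrow{FH\lambda}FHRF\xrightarrow{\psi F}FRF\longrightarrow FJ,\\
\label{eqn-mirror}
&Q_{n-1}HR\xrightarrow{\lambda HR}RFHR\xrightarrow{R\psi}RFR\longrightarrow JR.
\end{align}
\end{defn}

A \emph{$\PP^n$-functor} is a functor with a $\PP^n$-datum such that $H(\Ker F)=\Ker F$ and three axioms hold. These are the monad condition, the \emph{adjoints condition} that $F\alpha$ be an isomorphism, and the \emph{highest degree term condition}, which compares $\psi$ with its left mate on the top layer $H^n$. We do not need the exact form of the last one, since it enters only through the following result.

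\begin{theorem}[\cite{AL19}, \cite{AL22}]\label{theorem-AL}
Let $F$ be a $\PP^n$-functor. The cones of all maps $\cone(\psi)\to\id$ which extend $\tr$ are isomorphic. The resulting enhanced functor $P_F$ is an autoequivalence.
\end{theorem}

We also need a standard consequence of the adjoints condition.

\begin{lemma}\label{lemma-alpha}
If $H(\Ker F)=\Ker F$ and $F\alpha$ is an isomorphism, then so is $\alpha$.
\end{lemma}
\begin{proof}
Let $b\in D(\B)$ and let $K$ be the cone of $\alpha$ at $b$. Then $FK=0$, and so $FH^{-n}K=0$. By adjunction, $\homm(K,Rb[1])=0$ and $\homm(H^nLb,K)=0$. Both maps adjacent to $K$ in its defining triangle vanish, so $K=0$.
\end{proof}

\subsection{A diagram lemma}

\begin{lemma}\label{lemma-diagram}
Let $X\xrightarrow{u}Y\xrightarrow{f}Z\xrightarrow{w}X[1]$ be an exact triangle of enhanced functors, and let $s\colon S\to X$, $e\colon E\to Z$ and $m\colon Y\to S'$ be maps. If two of the following maps are isomorphisms, then so is the third:
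\begin{enumerate}
\item\label{item-one} $\bigl(s,\ (we)[-1]\bigr)\colon S\oplus E[-1]\to X$,
\item\label{item-two} $\left(\begin{smallmatrix}f&e\\ m&0\end{smallmatrix}\right)\colon Y\oplus E\to Z\oplus S'$,
\item\label{item-three} $mus\colon S\to S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace all bimodules by their cohomology, and consider the sequence
\begin{equation}\label{eqn-short}
0\to E[-1]\xrightarrow{we}X\xrightarrow{mu}S'\to0 .
\end{equation}
It is a complex. Any two of the three statements ``\eqref{item-one} is bijective'', ``\eqref{item-three} is bijective'' and ``\eqref{eqn-short} is exact'' imply the remaining one. The first implies that $we$ is injective, and the second that $mu$ is surjective. It thus suffices to prove two claims: \eqref{item-two} is bijective if \eqref{eqn-short} is exact, and the converse holds if $we$ is injective or $mu$ is surjective.

Let \eqref{eqn-short} be exact. If $fy+ex=0$ and $my=0$, then $wex=0$, so $x=0$. Then $y$ lies in $u(\Ker mu)=\mathrm{Im}(uwe)=0$. For any $z\in Z$ we have $muwz=0$, so $wz=wex$ for some $x$, and $z=fy+ex$ for some $y$. Adding an element of $u(X)$ to $y$ lets us prescribe $my$. So \eqref{item-two} is bijective.

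Let \eqref{item-two} be bijective. If $muv=0$, then $(uv,0)$ is in its kernel, so $v=wz$ for some $z$. Writing $z=fy+ex$ gives $v=wex$. Hence \eqref{eqn-short} is exact in the middle. Suppose that $we$ is injective, and write a given $(0,s')$ as the image of $(y,x)$. Then $wex=0$, so $x=0$ and $y\in u(X)$. Thus $mu$ is surjective. Suppose instead that $mu$ is surjective, and let $wex=0$. Then $ex=fy$, and we may change $y$ by an element of $u(X)$ to get $my=0$. Now $(-y,x)$ is in the kernel of \eqref{item-two}, so $x=0$.
\end{proof}

\section{Lifting to the twisted tensor algebra}\label{section-lifting}

\subsection{The category $\T$}

Let $H$ be an enhanced autoequivalence of $D(\A)$ and let
$$\id\xrightarrow{\iota}Q\xrightarrow{\pi}H\xrightarrow{\sigma}\id[1]$$
be an exact triangle. Represent $\sigma$ in the bar category of $\A$-$\A$-bimodules. After replacing $H$ by $\barA\otimes_\A H\otimes_\A\barA$, this means that $H$ is semi-free and that $\sigma\colon H\to\A$ is a closed bimodule map of degree one. We may then take $Q=\A\oplus H$, with the differential $d(a,h)=(da+\sigma h,\,dh)$.

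\begin{defn}\label{defn-T}
The \emph{twisted tensor algebra} of $\sigma$ is the DG-category $\T$ which has the objects of $\A$ and the underlying graded category $\bigoplus_{i\geq0}H^{\otimes i}$, with tensor powers taken over $\A$. Its differential is the unique derivation which extends the differential of $Q=\A\oplus H$.
\end{defn}

The sub-bimodules $\T_i=\bigoplus_{l\leq i}H^{\otimes l}$ form a multiplicative filtration with $\T_0=\A$, $\T_1=Q$ and $\T_i/\T_{i-1}=H^{\otimes i}$. In particular, $\T$ and all $\T_i$ are semi-free over $\A$ on either side, so tensoring with them needs no deriving. For any DG-functor $\A\to\E$, its extensions to a DG-functor $\T\to\E$ are in bijection with its extensions to a closed degree zero bimodule map $Q\to\E$.

Let $j\colon D(\A)\to D(\T)$ be the extension of scalars and let $j_*$ be the restriction. They are enhanced functors, $j$ is left adjoint to $j_*$, and $j_*$ reflects isomorphisms. The bimodule of $j_*j$ is $\T$ and that of $jj_*$ is $\T\otimes_\A\T$. The counit $\varepsilon\colon jj_*\to\id$ is the multiplication.

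\begin{lemma}\label{lemma-resolution}
There is an exact triangle of enhanced endofunctors of $D(\T)$
\begin{equation}\label{eqn-resolution}
jHj_*\xrightarrow{\ \partial\ }jj_*\xrightarrow{\ \varepsilon\ }\id
\end{equation}
in which $\partial\circ j\pi j_*$ is the restriction of $jj_*\varepsilon-\varepsilon jj_*$ along $jQj_*\to jj_*jj_*$. If $\A$ is smooth, then so is $\T$.
\end{lemma}
\begin{proof}
For any tensor algebra we have the short exact sequence of graded bimodules
$$0\to\T\otimes_\A H\otimes_\A\T\xrightarrow{\partial}\T\otimes_\A\T\to\T\to0,
\qquad \partial(1\otimes h\otimes1)=h\otimes1-1\otimes h,$$
see \cite{CQ95}. The map $\partial$ commutes with the twisted differentials, because $\sigma(h)$ lies in $\A$ and so $\sigma(h)\otimes1=1\otimes\sigma(h)$. This gives the triangle and the description of $\partial$.

If $\A$ is smooth, then the diagonal $\A$-bimodule is perfect. So is $H$, being its image under an autoequivalence of $D(\A\text{-}\A)$. The first two terms of the sequence are then perfect $\T$-bimodules, and hence so is the third.
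\end{proof}

\subsection{The lift and its twist}\label{section-lift}

Let $F\colon D(\A)\to D(\B)$ be an enhanced functor with enhanced adjoints $L$ and $R$, and let $q\colon Q\to RF$ satisfy $q\iota=\act$. Define $\psi$ by \eqref{eqn-psi}.

Suppose that $G\colon D(\T)\to D(\B)$ is an enhanced functor with $Gj\simeq F$. Its bimodule is $\B$-perfect, since that of $F$ is. So it has an enhanced right adjoint, and $R\simeq j_*G^R$. Put
$$\kappa=j_*\eta j\colon\T\to RF.$$
The unit $\act$ is the restriction of $\kappa$ to $\T_0=\id$, and $\tr=\tr_G\circ G\varepsilon G^R$.

\begin{defn}
We call $G$ a \emph{lift} of $(F,q)$ if $\kappa$ restricts to $q$ on $\T_1=Q$.
\end{defn}

\begin{prps}\label{prps-lift-exists}
The pair $(F,q)$ has a lift.
\end{prps}
\begin{proof}
Let $M$ be the bimodule of $F$, and let $\E$ be the DG-category $\barhom_\B(M,M)$. By \S\ref{section-bar}, the action $\A\to\E$ represents $\act$. We first represent $q$ by a bimodule map $Q\to\E$ which extends this action on the nose.

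In $D(\A\text{-}\A)$ we have $\act[1]\circ\sigma=q[1]\circ\iota[1]\circ\sigma=0$. As $H$ is semi-free, there is a bimodule map $\xi\colon H\to\E$ of degree zero with $d\xi-\xi d=\act\circ\sigma$. Then $q'=(\act,\xi)\colon Q\to\E$ is closed. In the derived category $(q-q')\iota=0$, so $q-q'=\xi'\pi$ for some $\xi'\colon H\to\E$. Represent $\xi'$ by a closed bimodule map and add it to $\xi$. Now $q'$ represents $q$.

The map $q'$ extends to a DG-functor $\T\to\E$. By \S\ref{section-bar} again, $\E$ acts on $\widetilde M=M\otimes_\B\barB$, and this action extends that of $\A$. Thus $\widetilde M$ is a $\T$-$\B$-bimodule. Let $G$ be the corresponding enhanced functor, so that $Gj\simeq F$.

The action $\E\to\homm_\B(\widetilde M,\widetilde M)$ is a quasi-isomorphism, since it is a section of the quasi-isomorphism given by composing with $\widetilde M\to M$. So the unit $\eta$, which is the action of $\T$ on $\widetilde M$, is represented by our DG-functor $\T\to\E$. It restricts to $q$.
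\end{proof}

From now on $G$ is any lift of $(F,q)$.

\begin{prps}\label{prps-twist}
There is an exact triangle
\begin{equation}\label{eqn-GGR}
FHR\xrightarrow{\ \psi\ }FR\xrightarrow{G\varepsilon G^R}GG^R.
\end{equation}
Consequently, the twist $P$ of $G$ is the cone of a map $\cone(\psi)\to\id$ which extends $\tr$.
\end{prps}
\begin{proof}
Apply $G(-)G^R$ to \eqref{eqn-resolution}. We need to show that $G\partial G^R=\psi$. Naturality and the triangle identities for $(G,G^R)$ give
$$FR\tr\circ F\kappa R=Gjj_*\varepsilon G^R,\qquad \tr FR\circ F\kappa R=G\varepsilon jj_*G^R.$$
Subtract these and restrict to $FQR$. By Lemma \ref{lemma-resolution} we get
$$(FR\tr-\tr FR)\circ FqR=G\partial G^R\circ F\pi R,$$
which is the equation \eqref{eqn-psi} characterising $\psi$. The last assertion follows from $\tr=\tr_G\circ G\varepsilon G^R$.
\end{proof}

\subsection{The left adjoint}

The functor $j$ usually has no left adjoint. Nevertheless $G$ has one, and its restriction to $\A$ can be computed.

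\begin{prps}\label{prps-left-adjoint}
The lift $G$ has an enhanced left adjoint, which fits into an exact triangle
\begin{equation}\label{eqn-GL}
G^L\xrightarrow{\ u\ }jL\xrightarrow{\ \partial'\ }jH^{-1}L\xrightarrow{\ w\ }G^L[1].
\end{equation}
It has the following properties:
\begin{enumerate}
\item\label{item-mates} $G\partial'=\psi^L$ and $Gu\circ\eta'=\act'$.
\item\label{item-filtered} For each $i\geq0$ the restriction of $j_*\partial'$ to $\T_iL$ factors through a map $\partial'_i\colon\T_iL\to\T_{i+1}H^{-1}L$. Together with the inclusion $\T_0\subset\T_{i+1}$ it gives an isomorphism
$$\T_iL\oplus H^{-1}L\xrightarrow{\ \sim\ }\T_{i+1}H^{-1}L.$$
\item\label{item-duality} The composite $H^{-1}L\to\T H^{-1}L\xrightarrow{j_*w}j_*G^L[1]$ is an isomorphism.
\end{enumerate}
\end{prps}
\begin{proof}
Applying $G$ to \eqref{eqn-resolution} gives the exact triangle
$$FHj_*\xrightarrow{G\partial}Fj_*\xrightarrow{G\varepsilon}G.$$
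Its first two terms have the enhanced left adjoints $jH^{-1}L$ and $jL$, so their bimodules are $\T$-perfect. Hence so is that of $G$. We define \eqref{eqn-GL} to be the left mate of this triangle. The two identities in \eqref{item-mates} are the left mates of $G\partial G^R=\psi$ and $\tr_G\circ G\varepsilon G^R=\tr$.

Let $M$ be a semi-free $\T$-$\B$-bimodule which represents $G$. As left $\A$-modules, $M$ and $H\otimes_\A M$ are $h$-projective and perfect over each object of $\B$. The map $G\partial$ is
$$\T\otimes_\A H\otimes_\A M\to\T\otimes_\A M,\qquad t\otimes h\otimes m\mapsto th\otimes m-t\otimes hm.$$
Its dual $\partial'$ is therefore the map
$$\homm_{\A^{\opp}}(M,\T)\to\homm_{\A^{\opp}}(H\otimes_\A M,\T),\qquad
(\partial'f)(h\otimes m)=(-1)^{|f||h|}h\,f(m)-f(hm).$$
It sends $\T_iL=\homm_{\A^{\opp}}(M,\T_i)$ into $\T_{i+1}H^{-1}L=\homm_{\A^{\opp}}(H\otimes_\A M,\T_{i+1})$. This defines $\partial'_i$.

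The term $f(hm)$ does not raise the filtration. So the induced maps of graded pieces are
$$\homm_{\A^{\opp}}(M,H^{\otimes l})\to\homm_{\A^{\opp}}(H\otimes_\A M,\,H\otimes_\A H^{\otimes l}),\qquad f\mapsto\mathrm{id}\otimes f\qquad(0\leq l\leq i).$$
They are quasi-isomorphisms because the bimodule $H$ is invertible. The only graded piece of $\T_{i+1}H^{-1}L$ not accounted for is $\T_0H^{-1}L=H^{-1}L$. This proves \eqref{item-filtered}.

As $M$ and $H\otimes_\A M$ are perfect, we can pass to the colimit over $i$ and obtain an isomorphism $\T L\oplus H^{-1}L\simeq\T H^{-1}L$ whose first component is $j_*\partial'$. By \eqref{eqn-GL}, this is equivalent to \eqref{item-duality}.
\end{proof}

\section{Sphericality of the lift}\label{section-sphericality}

In this section $F$ is equipped with a $\PP^n$-datum, $\T$ is the twisted tensor algebra of its first extension $\sigma$, and $G$ is a lift of $(F,q)$. We write $P$ and $C$ for the twist and the cotwist of $G$.

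\subsection{The meaning of the monad condition}

Consider the two maps
\begin{align*}
\Theta&=\begin{pmatrix}\psi F&F\act\\ FH\mu&0\end{pmatrix}\colon FHRF\oplus F\longrightarrow FRF\oplus FH^{n+1},\\
\Theta'&=\begin{pmatrix}R\psi^L&\act H^{-1}L\\ \mu L&0\end{pmatrix}\colon RFL\oplus H^{-1}L\longrightarrow RFH^{-1}L\oplus H^nL.
\end{align*}
The fibre of $FH\mu$ is $FHQ_{n-1}$ and the cone of $F\act$ is $FJ$. So the monad condition holds if and only if $\Theta$ is an isomorphism. We first relate $\Theta'$ to the map $\chi$ of \eqref{eqn-chi}, and then relate $\Theta'$ to $\Theta$.

\begin{prps}\label{prps-three-maps}
If two of the maps $\chi$, $\Theta'$ and $\alpha$ are isomorphisms, then so is the third.
\end{prps}
\begin{proof}
Apply $RG$ to \eqref{eqn-GL}. By Prop.~\ref{prps-left-adjoint}\eqref{item-mates} we get the exact triangle
$$RGG^L\xrightarrow{RGu}RFL\xrightarrow{R\psi^L}RFH^{-1}L\xrightarrow{RGw}RGG^L[1].$$
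We use Lemma \ref{lemma-diagram} for this triangle, with
$$s=R\eta',\qquad e=\act H^{-1}L,\qquad m=\mu L.$$
The second map of the lemma is $\Theta'$. The third is $\mu L\circ R(Gu\circ\eta')=\mu L\circ R\act'=\alpha$.

It remains to identify the first map with
$$j_*\chi=(R\eta',\ j_*\eta G^L)\colon R\oplus j_*G^L\to RGG^L.$$
By naturality of $\eta$ we have $j_*\eta G^L[1]\circ j_*w=RGw\circ\kappa H^{-1}L$. Restrict this to $H^{-1}L\subset\T H^{-1}L$, where $\kappa$ becomes $\act$. We see that the isomorphism $H^{-1}L\simeq j_*G^L[1]$ of Prop.~\ref{prps-left-adjoint}\eqref{item-duality} turns $j_*\eta G^L[1]$ into $RGw\circ e$, as required. Since $j_*$ reflects isomorphisms, the assertion follows.
\end{proof}

\begin{prps}\label{prps-monad}
Suppose that $\alpha$ is an isomorphism. Then the monad condition holds if and only if $\chi$ is an isomorphism.
\end{prps}
\begin{proof}
By Prop.~\ref{prps-three-maps} it suffices to show that $\Theta$ is invertible if and only if $\Theta'$ is. The left mate of $\Theta$ is
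$$\Theta^L=\begin{pmatrix}L\psi^L&\mu^LH^{-1}L\\ \tr'L&0\end{pmatrix}\colon LFL\oplus H^{-n}H^{-1}L\longrightarrow LFH^{-1}L\oplus L,$$
where $\mu^L\colon H^{-n}\to(RF)^L=LF$. We claim that
\begin{equation}\label{eqn-two-identities}
H^n\tr'\circ\alpha F=\mu,\qquad \alpha F\circ\act=H^n\mu^L.
\end{equation}
Indeed, the first left-hand side equals $\mu\circ R(F\tr'\circ\act'F)$, and the bracket is the identity. For the second identity, the unit of the adjunction $(LF,RF)$ is $R\act'F\circ\act$. By the definition of a mate, its composite with $\mu LF$ is $H^n\mu^L$.

Apply $H^n$ to $\Theta^L$ and use the isomorphisms
$$\alpha FL\colon RFL\simeq H^nLFL,\qquad \alpha FH^{-1}L\colon RFH^{-1}L\simeq H^nLFH^{-1}L.$$
By naturality of $\alpha$, the entry $H^nL\psi^L$ becomes $R\psi^L$. By \eqref{eqn-two-identities}, the other two non-zero entries become $\act H^{-1}L$ and $\mu L$. Thus $H^n\Theta^L$ is isomorphic to $\Theta'$.
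\end{proof}

\subsection{The criterion and Segal's conjecture}

\begin{theorem}\label{theorem-criterion}
Let $F\colon D(\A)\to D(\B)$ be equipped with a $\PP^n$-datum for which $\alpha$ is an isomorphism, and let $G$ be a lift of $(F,q)$. The following are equivalent:
\begin{enumerate}
\item\label{item-spherical} $G$ is spherical.
\item\label{item-both} The monad condition and the mirror monad condition hold.
\item\label{item-kernel} The monad condition holds and $\Ker P=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
\eqref{item-kernel} $\Rightarrow$ \eqref{item-spherical}: By Prop.~\ref{prps-monad} the map $\chi$ is an isomorphism. Now apply Lemma \ref{lemma-kernel}.

\eqref{item-both} $\Rightarrow$ \eqref{item-kernel}: Let $Pb=0$. By Prop.~\ref{prps-twist} there is an exact triangle
$$FHRb\xrightarrow{\psi}FRb\xrightarrow{\tr}b.$$
After applying $R$, the second map acquires the section $\act R$. Hence the composite $RFHRb\to RFRb\to JRb$ is an isomorphism. Comparing with \eqref{eqn-mirror}, we see that $\lambda HR$ is an isomorphism at $b$. Its cone is $H^{n+1}Rb$, so $Rb=0$. The triangle above now gives $b=0$.

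\eqref{item-spherical} $\Rightarrow$ \eqref{item-both}: By Theorem \ref{theorem-two-of-three} the map $\chi$ is an isomorphism, so the monad condition holds by Prop.~\ref{prps-monad}. We obtain its mirror by symmetry.

Write $X^{\opp}$ for an $\A$-$\B$-bimodule $X$ regarded as a $\B^{\opp}$-$\A^{\opp}$-bimodule. This operation reverses the composition of functors and preserves the direction of maps. Put
$$F^\circ=R^{\opp}\colon D(\A^{\opp})\to D(\B^{\opp}),\qquad G^\circ=(G^R)^{\opp}\colon D(\T^{\opp})\to D(\B^{\opp}).$$
Their right adjoints are $F^{\opp}$ and $G^{\opp}$, with the same units and counits as before. So the $Q_i^{\opp}$ form a $\PP^n$-datum on $F^\circ$, and $G^\circ$ is a lift. The twist and the cotwist of $G^\circ$ are the invertible bimodules $P^{\opp}$ and $C^{\opp}$.

Since $R\simeq H^nL$, the functor $R$ has the enhanced right adjoint $FH^{-n}$. By \eqref{eqn-two-identities}, its counit is $\mu H^{-n}\colon RFH^{-n}\to\id$. Thus $F^\circ$ has an enhanced left adjoint. The map \eqref{eqn-alpha} for $F^\circ$ is the opposite of
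$$F\to R^RRF\xrightarrow{R^R\mu}R^RH^n,$$
and with $R^R=FH^{-n}$ this is the identity by a triangle identity.

The first part of the argument therefore applies to the spherical functor $G^\circ$, and $F^\circ$ satisfies the monad condition. The map $\psi$ for $F^\circ$ is $-\psi^{\opp}$. So this is the mirror monad condition for $F$.
\end{proof}

\begin{theorem}\label{theorem-segal}
Let $F\colon D(\A)\to D(\B)$ be a $\PP^n$-functor and let $\T$ be the twisted tensor algebra of its first extension. Then $(F,q)$ has a lift $G\colon D(\T)\to D(\B)$, and for any lift:
\begin{enumerate}
\item $G$ is spherical and $F\simeq Gj$.
\item The twist of $G$ is the $\PP$-twist $P_F$.
\item The cotwist $C$ of $G$ satisfies $GCj\simeq FH^{n+1}$.
\end{enumerate}
If $\A$ is smooth, then so is $\T$.
\end{theorem}
\begin{proof}
A lift exists by Prop.~\ref{prps-lift-exists}. By Prop.~\ref{prps-twist} and Theorem \ref{theorem-AL}, its twist is $P_F$ and has zero kernel. The map $\alpha$ is an isomorphism by Lemma \ref{lemma-alpha}, and the monad condition holds by definition. So $G$ is spherical by Theorem \ref{theorem-criterion}.

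The functor $GCj[1]$ is the cone of $G\eta j\colon F\to GG^RF$. This map is the composite of $F\act$ with the map $FRF\to GG^RF$ coming from \eqref{eqn-GGR}. By the octahedral axiom, its cone is isomorphic to that of $(\psi F,F\act)\colon FHRF\oplus F\to FRF$. Since $\Theta$ is invertible, the latter cone is $FH^{n+1}[1]$. The assertion on smoothness is part of Lemma \ref{lemma-resolution}.
\end{proof}

\noindent\textbf{NB:} By Theorem \ref{theorem-criterion}, it follows that every $\PP^n$-functor also satisfies the mirror monad condition.

\begin{cor}\label{cor-indecomposable}
Let $F$ be equipped with a $\PP^n$-datum such that $\alpha$ is an isomorphism and the monad condition holds. Suppose that $D_c(\B)$ has no non-trivial semiorthogonal decompositions. Then any lift $G$ is spherical. In particular, its twist, which is a convolution of \eqref{eqn-P-twist}, is an autoequivalence.
\end{cor}
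\begin{proof}
We may assume that $D_c(\B)\neq0$. By Prop.~\ref{prps-monad} and Lemma \ref{lemma-kernel} the functor $P'$ is fully faithful. The functors $F$, $L$, $H^{\pm1}$ and $R\simeq H^nL$ preserve compact objects. By \eqref{eqn-GGR} and \eqref{eqn-GL}, so do $P$ and $P'$. Thus $P'(D_c(\B))$ is a non-zero right admissible subcategory of $D_c(\B)$, and hence is all of it. The kernel of $P$ is the right orthogonal of the image of $P'$, so it vanishes. Now apply Theorem \ref{theorem-criterion}.
\end{proof}

The hypothesis on $D_c(\B)$ holds for the derived category of a connected smooth projective variety with trivial canonical bundle \cite{Bri99}.

\subsection{The cotwist and the converse}

We now start with a functor $G$ on $D(\T)$, for arbitrary $H$ and $\sigma$.

\begin{theorem}\label{theorem-converse}
Let $G\colon D(\T)\to D(\B)$ be an enhanced functor such that $F=Gj$ has enhanced left and right adjoints. Suppose that $\kappa$ restricts to an isomorphism $\kappa_n\colon\T_n\to RF$, and equip $F$ with the $\PP^n$-datum $Q_i=\T_i$. Then:
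\begin{enumerate}
\item\label{item-cotwist} The cotwist $C$ of $G$ is an autoequivalence, and $Cj\simeq jH^{n+1}$.
\item\label{item-iff} $G$ is spherical if and only if $\alpha$ is an isomorphism. In this case $F$ satisfies the monad condition and its mirror.
\end{enumerate}
\end{theorem}
\begin{proof}
\eqref{item-cotwist}: Let $M$ be the bimodule of $G$ and let $\E=\barhom_\B(M,M)$. Then $C$ is represented by the $\T$-bimodule $I=\cone(\T\to\E)[-1]$. Filter it by the $\A$-bimodules $I_i=\cone(\T_i\to\E)[-1]$. We have $I_i/I_{i-1}=H^{\otimes i}$, and $I_n$ is acyclic by assumption. So the projection from $U=I_{n+1}$ to $H^{\otimes(n+1)}$ is a quasi-isomorphism, and the bimodule $U$ is invertible.

The left action of $\T$ on $I$ gives maps $\T_i\otimes_\A U\to I_{n+1+i}$. For $i=0$ this is the identity. For $i>0$ the induced map of graded pieces is the quasi-isomorphism $H^{\otimes i}\otimes_\A U\to H^{\otimes(n+1+i)}$. Passing to the colimit, and arguing in the same way on the other side, we get quasi-isomorphisms
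$$\T\otimes_\A U\to I,\qquad U\otimes_\A\T\to I.$$

The second says that $Cj\simeq jH^{n+1}$. Hence $C$ takes the compact generators $ja$, for $a\in\A$, to a set of compact generators. On morphisms between these generators $C$ acts by the map
$$\T\to\mathbf{R}\homm_\T(I,I)\simeq\mathbf{R}\homm_\A(U,I).$$
This map is adjoint to the first quasi-isomorphism above. Since $U$ is invertible, it is also a quasi-isomorphism. As $C$ preserves direct sums, it is an autoequivalence.

\eqref{item-iff}: By construction $G$ is a lift of $(F,q)$. We claim that $\Theta'$ is an isomorphism. The fibre of $\mu L$ is $\T_{n-1}L$, so we need to show that
$$(R\psi^L\circ\lambda L,\ \act H^{-1}L)\colon\T_{n-1}L\oplus H^{-1}L\to RFH^{-1}L$$
is invertible. By Prop.~\ref{prps-left-adjoint}\eqref{item-mates} and naturality of $\eta$ we have $R\psi^L\circ\kappa L=\kappa H^{-1}L\circ j_*\partial'$. So this map is the isomorphism of Prop.~\ref{prps-left-adjoint}\eqref{item-filtered} for $i=n-1$, followed by the isomorphism $\kappa_nH^{-1}L$. This proves the claim.

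By Prop.~\ref{prps-three-maps}, $\alpha$ is now invertible if and only if $\chi$ is. By \eqref{item-cotwist} and Theorem \ref{theorem-two-of-three}, this happens if and only if $G$ is spherical. The last assertion follows from Theorem \ref{theorem-criterion}.
\end{proof}

\section{Examples}\label{section-examples}

\begin{exmpl}
For a split $\PP^n$-functor we can take $\sigma=0$. Then $\T$ is the free algebra $\bigoplus_{i\geq0}H^i$, and Theorem \ref{theorem-segal} recovers the result of \cite{AL19}. In the original definition of Addington \cite{Add16}, multiplication by $H$ in the monad raises the top degree by exactly one, through an isomorphism. The map $\kappa_n$ is then triangular with invertible diagonal entries, so Theorem \ref{theorem-converse} applies as well.
\end{exmpl}

\begin{exmpl}
Let $F$ be a spherical functor. Take $n=1$, $Q=RF$ and $H=\cone(\act)$. Then $\kappa_1$ is the identity, and $\alpha$ is an isomorphism by Theorem \ref{theorem-two-of-three}. The $\PP$-twist of $F$ is the square of its spherical twist \cite{AL19}, \cite{AL21}. So this square is the twist of a spherical functor on $D(\T)$ whose cotwist satisfies $Cj\simeq jH^2$.
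\end{exmpl}

The next example shows why the tensor algebra has to be twisted.

\begin{exmpl}\label{exmpl-frobenius}
Let $X$ be a smooth projective curve over an algebraically closed field of characteristic $p>0$, and let $f\colon X\to X'$ be the relative Frobenius. We identify enhanced functors with Fourier--Mukai kernels as in \cite{Toe07}. Take $F=f_*$, so that $L=f^*$ and $R=f^!$. The kernel of $RF$ is the $\OO_X$-bimodule $\mathcal{E}nd_{\OO_{X'}}(\OO_X)$.

Let $Q$ be the bimodule of differential operators of order at most one. It is a non-split extension of the tangent bundle $H$ by $\OO_X$. The twisted tensor algebra $\T$ is the sheaf $\mathcal{D}_X$ of crystalline differential operators, as one sees on the associated graded. The lift is $G=(-)\otimes^{\mathbf L}_{\mathcal{D}_X}\OO_X$, the de Rham functor.

In a local coordinate $x$, the operators $\partial_x^i$ with $i<p$ form an $\OO_X$-basis of $\mathcal{E}nd_{\OO_{X'}}(\OO_X)$. So $\kappa_{p-1}$ is an isomorphism. The map $\alpha$ sends the local generator $\partial_x^{p-1}$ of $f^!\OO_{X'}=\mathcal{H}om_{\OO_{X'}}(\OO_X,\OO_{X'})$ to its symbol, so it is an isomorphism too. By Theorem \ref{theorem-converse}, $G$ is spherical. This agrees with the description of $\mathcal{D}_X$ in \cite{BMR08} as an Azumaya algebra on the cotangent bundle of $X'$, split along the zero section.

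On the other hand, any bimodule map $H\to RF$ lands in the centraliser of $\OO_X$, which is $\OO_X$ itself. It thus factors through $\act$. So a lift of $F$ to the untwisted algebra $\bigoplus H^i$ could only produce $\psi=0$ in \eqref{eqn-psi}. This is incompatible with the monad condition.
\end{exmpl}

Finally, the isomorphism $GCj\simeq FH^{n+1}$ of Theorem \ref{theorem-segal} cannot be improved to $Cj\simeq jH^{n+1}$ without a further hypothesis such as that of Theorem \ref{theorem-converse}.

\begin{exmpl}
Let $\A=k\times k$ and $H(x,y)=(y[1],x)$, so that $H^2\simeq[1]$. Put $Q_1=\id\oplus H$. Let $Q_2\simeq H$ be the cone of the inclusion $H^2[-1]\simeq\id\to Q_1$, and let $Q_3=0$ be the cone of $H^3[-1]\simeq Q_2$. This datum makes the zero functor a $\PP^3$-functor. Its lift is zero, so $C=\id$. But $jH^4\simeq j[2]$ is not isomorphic to $j$, because the cohomology of $\T$ is non-zero and bounded above.
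\end{exmpl}

\end{document}
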